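\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{{\cal N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\title{The moduli of non-minimal $\N=4$ supermultiplets\\ in $1D$ and their $\sigma$-models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify all linear $\N=4$ supermultiplets in one dimension with $8$ bosonic and $8$ fermionic fields, without assuming that they come from a graph. The indecomposable ones are $21$ non-chiral families of length three, with up to three continuous moduli, three chiral supermultiplets, and nine supermultiplets of higher length. Graphs account for only $20$ points of this space. We find the maximal oxidation of each supermultiplet and prove that the moduli can be recovered from any positive-definite $\sigma$-model, even after its auxiliary fields are eliminated. For an arbitrary number of fields, the classification problem is shown to be finite for $\N\le 2$, tame for $\N=3$, where we give the full list, and wild for every $\N\ge4$.
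\end{abstract}

\section{Introduction}

This paper completes the classification of the linear supermultiplets with $8+8$ fields of the one-dimensional superalgebra
\begin{equation}
\{Q_I,Q_J\}=2\delta_{IJ}H,\qquad [H,Q_I]=0,\qquad H=\partial_t ,\qquad I,J=1,\dots,\N,
\end{equation}
for $\N=4$, and determines how far such a classification can be extended.

Most of what is known about linear representations rests on dressing transformations \cite{pt,krt} and on graphs, or Adinkras \cite{fg}. Gonzales, Khodaee and Toppan \cite{gkt} listed the non-minimal $\N=4$ supermultiplets described by graphs and labelled them by field content and connectivity symbol. They also studied their oxidation, that is, the addition of supercharges acting on the same fields, and showed in examples that different connectivities give different actions. Together with Iga \cite{gikt} they refined the list, observing that some connected graphs describe direct sums, and proposed an ``entangled'' supermultiplet without a graph.

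Further examples without a graph, including an infinite sequence, are due to H\"ubsch and Katona \cite{hk}. General supermultiplets were identified with filtered Clifford supermodules in \cite{filt}. Doran, H\"ubsch, Iga and Landweber \cite{dhil} proposed to classify them through the subspaces of fields that are dressed, and illustrated this with a continuous $\N=5$ family. Eager, Noja, Senghaas and Walcher \cite{ensw} related supermultiplets to complexes on a quadric and obtained families without a graph in that way. To our knowledge, no complete list of non-minimal supermultiplets has been given for $\N=3$ or $\N=4$.

In Section {\bf 2} we obtain the complete list for $\N=4$ and $8+8$ fields (Theorem \ref{main}). The connectivity symbol is replaced by a continuous invariant: the position of the dimension-zero fields relative to the two chiralities. The graphs of \cite{gkt} are special points of the resulting moduli spaces. In Section {\bf 3} we compute the maximal oxidation of every supermultiplet in the list.

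In Section {\bf 4} the number of fields is arbitrary. We list all supermultiplets for $\N\le3$. For every $\N\geq4$ we show that the problem contains the classification of pairs of matrices under simultaneous conjugation. The restriction on the number of fields in Section {\bf 2} therefore cannot simply be dropped.

In Section {\bf 5} we derive the target metrics of the $\sigma$-models and prove that they carry the moduli (Theorem \ref{dyn}). This extends the comparison of selected actions in \cite{gkt} to all positive-definite actions and to the whole moduli space. It also explains why the manifest construction of \cite{gkt} fails to give a second-order Lagrangian in exactly five cases.

Besides standard facts on Clifford algebras, we use two results from the literature: the correspondence of \cite{filt}, recalled with our conventions in Appendix {\bf A}, and the Dlab--Ringel classification of real subspaces of a quaternionic vector space \cite{dr}.

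\section{Non-minimal $\N=4$ supermultiplets}

A supermultiplet is a real Clifford supermodule $S=S^0\oplus S^1$, with odd generators $\Gamma_I$, together with subspaces $V_p\subset S^{p\bmod 2}$ such that
\begin{equation}\label{filt}
\Gamma_IV_p\subset V_{p+1}.
\end{equation}
The $V_p$ vanish for $p\ll0$ and exhaust $S$ for $p\gg0$. There are $n_p=\dim V_p-\dim V_{p-2}$ fields of mass-dimension $p/2$. Two supermultiplets are \emph{isomorphic} if they differ by a local linear field redefinition. They are \emph{equivalent} if one also allows an $O(\N)$ rotation of the supercharges and an overall shift of dimension and statistics. For an indecomposable supermultiplet we normalize $V_0\neq0$ and $V_p=0$ for $p<0$.

For $\N=4$ let $e_1=1$, $e_2$, $e_3$, $e_4=e_2e_3$ be the quaternionic units, and put $\Gamma(v)=\sum v_I\Gamma_I$ for $v=\sum v_Ie_I$. There are two irreducible supermodules $S_\pm$, each with $S_\pm^0=S^1_\pm=\Hq$. On $(x,y)\in S^0_+\oplus S^0_-$ and $(\psi,\eta)\in S^1_+\oplus S^1_-$ we have
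\begin{equation}\label{gamma}
\Gamma(v)(x,y)=(vx,\bar v y),\qquad \Gamma(v)(\psi,\eta)=(\bar v\psi,v\eta).
\end{equation}
These operators are symmetric for the standard scalar product. The chirality $\chi=\Gamma_1\Gamma_2\Gamma_3\Gamma_4$ equals $\pm1$ on $S_\pm^0$, and the endomorphisms of $S_\pm$ are the right multiplications. For unit quaternions $\mu,\nu$, the rotation $v\mapsto\mu v\bar\nu$ is implemented by
\begin{equation}\label{rot}
(x,y;\psi,\eta)\mapsto(\nu x,\mu y;\mu\psi,\nu\eta).
\end{equation}
The reflection $v\mapsto\bar v$ exchanges $S_+$ and $S_-$. A supermultiplet is called \emph{chiral} if only one of $S_\pm$ occurs in $S$. With $8+8$ fields, the non-chiral case is $S=S_+\oplus S_-$.

\begin{theorem}\label{main}
Up to equivalence, the indecomposable $\N=4$ supermultiplets with $8+8$ fields are the following.
\begin{itemize}
\item[(i)] Three chiral supermultiplets, with field contents $(3,8,5)$, $(4,8,4)$, $(5,8,3)$.
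\item[(ii)] Non-chiral supermultiplets $M(r,s;t_1,\dots,t_m)$ with field content $(k,8,8-k)$, where
\[
k=r+s+m,\qquad m\ge1,\qquad 0\le r,s\le4-m,\qquad t_l>0 .
\]
For $m=4$ they carry an additional sign $\epsilon$. The only identifications are permutations of the $t_l$, their common rescaling, and the exchange $(r,s;t_l)\leftrightarrow(s,r;1/t_l)$. All three preserve $\epsilon$.
\item[(iii)] Nine non-chiral supermultiplets, one for each of the field contents $(1,4,6,4,1)$, $(1,7,7,1)$, $(2,6,6,2)$, $(1,6,7,2)$, $(2,7,6,1)$, $(1,5,7,3)$, $(3,7,5,1)$, $(1,4,7,4)$, $(4,7,4,1)$.
\end{itemize}
A graph presentation exists exactly for those in (iii) and for those in (ii) with $r=s$ and $t_1=\dots=t_m$.
\end{theorem}

The $21$ families in (ii) are displayed below. Each has $m-1$ continuous moduli. The graph point of a family is named as in \cite{gkt}.
\begin{center}
\begin{tabular}{|c|l|l|}\hline
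$k$ & $(r,s,m)$ with $r=s$, and graph point & $(r,s,m)$ with $r>s$, no graph\\ \hline
1 & $(0,0,1)$: $(1,8,7)_{red}$ & \\ \hline
2 & $(0,0,2)$: $(2,8,6)_A$ & $(1,0,1)$\\ \hline
3 & $(0,0,3)$: $(3,8,5)_A$ & $(1,0,2)$, $(2,0,1)$\\
  & $(1,1,1)$: $(3,8,5)_B$ & \\ \hline
4 & $(0,0,4)$, $\epsilon=-1$: $(4,8,4)_A$ & $(1,0,3)$, $(2,0,2)$,\\
  & $(0,0,4)$, $\epsilon=+1$: $(4,8,4)_B$ & $(2,1,1)$, $(3,0,1)$\\
  & $(1,1,2)$: $(4,8,4)_C$ & \\ \hline
5 & $(1,1,3)$: $(5,8,3)_A$ & $(2,1,2)$, $(3,1,1)$\\
  & $(2,2,1)$: $(5,8,3)_B$ & \\ \hline
6 & $(2,2,2)$: $(6,8,2)_A$ & $(3,2,1)$\\ \hline
7 & $(3,3,1)$: $(7,8,1)_{red}$ & \\ \hline
\end{tabular}
\end{center}
A decomposable supermultiplet with $8+8$ fields is a sum of two minimal ones. The rest of this section proves the theorem.

\subsection{Chiral supermultiplets}

The chiral case can be treated for any number of fields.

\begin{lemma}\label{split}
Let $\K=\R,\C$ or $\Hq$ and $\N=\dim_\R\K$. Suppose that $S^0=S^1=\K^n$, with $\Gamma(v)$ acting by left multiplication by $v$ on $S^0$ and by $\bar v$ on $S^1$. Then every supermultiplet on $S$ is a direct sum of supermultiplets of length at most $3$.
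\end{lemma}

\begin{proof}
Regard all $V_p$ as subspaces of $\K^n$ and put $W_p=\K V_p$. Condition (\ref{filt}) reads $W_{p-1}\subset V_p\subset W_p$. Choose left $\K$-subspaces $E_p$ with $W_p=W_{p-1}\oplus E_p$. Then $\K^n=\bigoplus E_p$ and
\[
V_q=\Big(\bigoplus_{p<q}E_p\Big)\oplus(V_q\cap E_q).
\]
So the supermultiplet splits along the $E_p$. On $E_p$ the filtration is zero below $p$ and full above $p$.
\end{proof}

An indecomposable chiral supermultiplet is thus given by an indecomposable pair $A\subset\Hq^n$, where $A=V_0$ is a real subspace and $V_1=S^1$. Pairs are taken up to $\Hq$-linear isomorphisms. They were classified by Dlab and Ringel \cite{dr}; see \cite{pan} for a twistorial proof. With $k=\dim_\R A$, the indecomposable pairs are
\begin{equation}\label{DR}
\begin{tabular}{|c|l|}\hline
$k=2n\pm1$ & one pair for each sign and each $n\ge1$\\ \hline
$k=2n\pm2$ & one pair for each sign and each odd $n$\\ \hline
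$k=2n$ & one pair for each $n\geq 1$ and each $\pm u\in\R P^2$\\ \hline
\end{tabular}
\end{equation}
In the last row $u$ is a unit imaginary quaternion, characterized up to sign by $A\cap uA\ne0$. (The table is the real form of Kronecker's classification, applied to the pencil formed by the complexifications of $a\mapsto a$ and $a\mapsto e_3a$. Its rows come from rectangular blocks, doubled rectangular blocks, and pairs of Jordan blocks with antipodal eigenvalues.)

The field content is $(k,4n,4n-k)$, and $k=0$ is a shifted root supermultiplet. The series $(2n+1,4n,2n-1)$ has the field contents of the $O(2n)$ multiplets of projective superspace \cite{lr}.

The rotation (\ref{rot}) sends $u$ to $\nu u\bar\nu$, so the last row gives a single equivalence class for each $n$. Setting $n=2$ proves (i).

\subsection{Non-chiral supermultiplets of length three}

Now $V_1=S^1$, and the supermultiplet is an arbitrary nonzero subspace $A=V_0\subset\Hq\oplus\Hq$. The only nontrivial decomposition of $S$ is $S_+\oplus S_-$. Hence the supermultiplet decomposes if and only if $A=(A\cap S_+^0)\oplus(A\cap S_-^0)$.

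By (\ref{rot}), equivalences act on $S^0$ as $(x,y)\mapsto(\nu xq,\mu yq')$ with $q,q'\neq0$, possibly followed by the exchange of $x$ and $y$. The connected part of this group consists of two independent copies of $\R_{>0}\times SO(4)$.

We use the classical construction of principal angles. For $a=(a_+,a_-)\in A$ put
\begin{equation}
P_\pm(a)=|a_\pm|^2 .
\end{equation}
Since $P_++P_-$ is positive definite, $A$ has a basis orthogonal for both forms. It consists of $r$ vectors with $a_-=0$, $s$ vectors with $a_+=0$, and $m$ vectors normalized by $|a_+|=1$, $|a_-|=t_l>0$. The nonzero $a_+$ are mutually orthogonal, and so are the nonzero $a_-$. Thus $r+m\le4$ and $s+m\le4$, and $O(4)\times O(4)$ brings $A$ to the span of
\begin{equation}\label{normal}
(e_l,0)\ \ (m<l\le m+r),\qquad(0,e_l)\ \ (m<l\le m+s),\qquad (e_l,t_le_l)\ \ (l\le m).
\end{equation}
The supermultiplet is indecomposable exactly when $m\geq1$.

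The numbers $r,s,t_l^2$ describe the spectrum of $P_-$ relative to $P_+$, so they are invariant under $O(4)\times O(4)$. The two factors $\R_{>0}$ rescale all $t_l$ together. The exchange of $x$ and $y$ gives $(s,r;1/t_l)$.

It remains to pass from $O(4)\times O(4)$ to $SO(4)\times SO(4)$. If $m<4$, the space (\ref{normal}) is preserved by $e_4\mapsto-e_4$ in either factor separately, so nothing changes. If $m=4$, then $A$ is the graph of an invertible real-linear map $T:\Hq\to\Hq$, and $\epsilon={\rm sign}\det T$ is invariant under all equivalences. The simultaneous reflection of $e_4$ in both factors preserves (\ref{normal}), so there are exactly two orbits. The one with $\epsilon=-1$ is obtained by replacing $t_4$ with $-t_4$. This proves (ii).

\subsection{Non-chiral supermultiplets of higher length}

Let the supermultiplet be indecomposable. If $V_0\subset S_+^0$, then for $p\ge1$ each $V_p$ contains the whole corresponding part of $S_+$, and therefore splits. The same holds for $S_-$. So $V_0$ lies in neither summand and contains a vector with both components nonzero. By right multiplications we take it to be $\xi=(1,1)$.

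Put $\xi'=(1,-1)$. From (\ref{gamma}),
\begin{equation}\label{span}
\Gamma(v)\xi=(v,\bar v),\qquad {\rm span}\{\Gamma(w)\Gamma(v)\xi\}=\R\xi\oplus({\rm Im}\,\Hq\oplus{\rm Im}\,\Hq)=\xi'^\perp .
\end{equation}
The same formulas hold with the sign of the second summand reversed, which exchanges $\xi$ and $\xi'$. In particular $V_2\supset\xi'^\perp$ and $V_3=S^1$.

Suppose first that $V_2=\xi'^\perp$. Since the $\Gamma_I$ are symmetric, $V_1$ is orthogonal to all $\Gamma(v)\xi'$, and $V_0$ is orthogonal to all $\Gamma(w)\Gamma(v)\xi'$. This forces $V_1=\{(v,\bar v)\}$ and $V_0=\R\xi$, which is the supermultiplet $(1,4,6,4,1)$.

Otherwise $V_2=S^0$, and for length $4$ we need $V_1\neq S^1$. By (\ref{span}),
\[
V_1^\perp=\{(u,-\bar u):u\in U\}
\]
for a subspace $U\subset\Hq$ of dimension $n_3\geq1$. We have
\[
\ip{(u,-\bar u)}{\Gamma(v)(x,y)}=\ip{u\bar x-yu}{v}.
\]
So the only remaining condition in (\ref{filt}) is $u\bar x=yu$ for all $(x,y)\in V_0$ and $u\in U$.

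The equivalences
\[
(x,y;\psi,\eta)\mapsto(\nu x\bar\nu,\mu y\bar\mu;\mu\psi\bar\nu,\nu\eta\bar\mu)
\]
fix $\xi$ and act on $U$ through all of $SO(4)$. We may therefore take $U={\rm span}(e_1,\dots,e_{n_3})$. The condition for $u=1$ gives
\[
V_0=\{(x,\bar x):x\in Z\},\qquad 1\in Z\subset\Hq ,
\]
and the other conditions say that $Z$ commutes with $U$.
\begin{itemize}
\item If $n_3\ge3$, then $Z=\R$.
\item If $n_3=2$, then $Z=\R$ or $Z=U$.
\item If $n_3=1$, then $Z$ is any subspace containing $1$. An equivalence with $\mu=\nu$ brings it to ${\rm span}(e_1,\dots,e_{n_0})$.
\end{itemize}
This gives eight classes, with field content $(n_0,8-n_3,8-n_0,n_3)$. In all nine cases $V_0$ does not split, so the supermultiplets are indecomposable. This proves (iii).

\subsection{Comparison with graphs}

The graph of an indecomposable supermultiplet is connected. If $\xi$ is one of its lowest vertices, its $16$ vertices must be, up to sign, the vectors $\Gamma_{I_1}\cdots\Gamma_{I_j}\xi$ with $I_1<\dots<I_j$. Then $S$ is the regular module $S_+\oplus S_-$, so the supermultiplets in (i) have no graph.

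We may again take $\xi=(1,1)$. Up to sign, the even vertices and the odd vertices are both given by the four pairs $(e_l,e_l)$, $(e_l,-e_l)$. The normal forms of subsection {\bf 2.3} are spanned by such vectors, so they are graphs.

In length $3$, a graph is the choice of a subset of even vertices spanning $A$. Choosing both members of a pair adds one to $r$ and one to $s$. Choosing one member adds a slope $t_l=1$. Thus exactly the supermultiplets with $r=s$ and equal slopes occur, with both values of $\epsilon$ when $m=4$.

Each odd vertex is adjacent to one member of each even pair, and the eight odd vertices realize the eight choices with $\epsilon=-1$. Counting edges then gives the connectivity symbols of \cite{gkt}, and hence the names in the table. This completes the proof of Theorem \ref{main}.

The eleven graph points agree with the refined list of \cite{gikt}. The entangled example of that paper turns out to be one of them under our notion of isomorphism; see Appendix {\bf B}.

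\section{The oxidation of the $\N=4$ supermultiplets}

Let $\N_{max}$ be the largest number of supercharges that act on the same fields and include the four given ones.

\begin{theorem}
The supermultiplets of Theorem \ref{main} have
\begin{center}
\begin{tabular}{|l|c|}\hline
supermultiplet & $\N_{max}$\\ \hline
chiral & $4$\\ \hline
$M(r,s;t)$, for all values of the moduli & $8$\\ \hline
$(n_0,8-n_3,8-n_0,n_3)$ & $8-\max(n_0,n_3)$\\ \hline
$(1,4,6,4,1)$ & $4$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
Nine supercharges need at least $16+16$ fields, so $\N_{max}\le8$. If $\Gamma_5$ exists, then $\Gamma_1\Gamma_5$ is invertible on $S^0$ and anticommutes with $\chi$. This is impossible in the chiral case.

On $S_+\oplus S_-$ the operators
\[
\Gamma'(w)(x,y)=(yw,-x\bar w),\qquad\Gamma'(w)(\psi,\eta)=(-\eta w,\psi\bar w)
\]
square to $|w|^2$ and anticommute with (\ref{gamma}). In length $3$, condition (\ref{filt}) is automatic, so $\N_{max}=8$.

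In length $4$ we have
\[
\ip{(u,-\bar u)}{\Gamma'(w)(x,\bar x)}=\ip{xu+ux}{w}.
\]
For $x\in Z$ and $u\in U$ this vanishes if $w=e_l$ with $l>\max(n_0,n_3)$. That gives the lower bound.

For the upper bound, note that $\Gamma(v)$ is invertible for $v\neq 0$. So, for $0\neq a\in V_0$, the vectors $\Gamma_Ia\in V_1$ are independent, and $\N\le\dim V_1$. This gives $\N\le8-n_3$ in length $4$, and $\N\le4$ for $(1,4,6,4,1)$. Dually, if a nonzero functional $\varphi$ on $S^1$ kills $V_1$, the functionals $\varphi\circ\Gamma_I$ are independent and kill $V_0$. Hence $\N\le8-n_0$.
\end{proof}

The last two rows confirm the values in \cite{gkt}. Unlike the length-$3$ supermultiplets listed there, the chiral ones cannot be oxidized at all.

The second row gives the moduli a physical meaning. By triality, $Spin(8)$ acts on $S^0$ as $SO(8)$, hence transitively on $k$-planes. All the $M(r,s;t)$ with a given $k$ are therefore restrictions of a single $\N=8$ supermultiplet $(k,8,8-k)$. The moduli record which four-dimensional space of supercharges is kept in a breaking from $\N=8$ to $\N=4$.

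\section{Supermultiplets with an arbitrary number of fields}

\begin{theorem}\label{tri}
Up to isomorphism and shift, the following holds.
\begin{itemize}
\item[(a)] The indecomposable supermultiplets are $(1,1)$ for $\N=1$, and $(2,2)$ and $(1,2,1)$ for $\N=2$.
\item[(b)] For $\N=3$ they are $(1,3,3,1)$ and the restrictions of the chiral $\N=4$ supermultiplets (\ref{DR}) with $k>0$ and fixed chirality. These are pairwise non-isomorphic.
\item[(c)] For each $\N\ge4$ there are length-$3$ supermultiplets $M(X,Y)$, labelled by pairs of real square matrices, such that the homomorphisms $M(X,Y)\to M(X',Y')$ are exactly the real matrices intertwining the two pairs.
\end{itemize}
\end{theorem}

In the language of representation theory, the three cases are finite, tame and wild.

\begin{proof}
(a) Every supermodule has the form assumed in Lemma \ref{split}, with $\K=\R$ or $\C$. For $\K=\C$, write a real subspace $A$ as $(A\cap iA)\oplus A'$. Then $A\cap iA$, $A'$ and $iA'$ are independent. So the pair $A\subset\C^n$ is a sum of copies of $0\subset\C$, $\R\subset\C$ and $\C\subset\C$. The case $\K=\R$ is immediate.

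(b) The operator $\omega=\Gamma_1\Gamma_2\Gamma_3$ is odd, commutes with the $\Gamma_I$, and squares to $-1$. Therefore $\Gamma_4=(-1)^F\omega$, where $(-1)^F$ is the parity of $S$, makes $S$ a chiral $\N=4$ supermodule.

If $\omega V_p\subset V_{p+1}$ for all $p$, we obtain a chiral $\N=4$ supermultiplet. Since $\Gamma_4$ is built from the $\N=3$ data, homomorphisms are the same for $\N=3$ and $\N=4$, and subsection {\bf 2.1} applies.

Otherwise pick $a\in V_p$ with $\omega a\notin V_{p+1}$. We show that a $(1,3,3,1)$ splits off; induction on the number of fields then finishes the proof.

For $J\subset\{1,2,3\}$ let $\Gamma_J$ be the ordered product. The supermultiplet $(1,3,3,1)$ is the Clifford algebra $\Lambda$ itself, filtered by
\[
\Lambda_{p+j}={\rm span}\{\Gamma_J:\ |J|\le j,\ |J|\equiv j\bmod2\}.
\]
The map $\iota(c)=ca$ is a homomorphism $\Lambda\to S$. Choose a functional $\varphi$ on $S$ that vanishes on $V_{p+1}$ and on $S^{p\bmod2}$, with $\varphi(\omega a)=1$. Define
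\[
\pi(z)=\sum_J\varphi(\omega\Gamma_J^{-1}z)\,\Gamma_J .
\]
If $\Gamma_I\Gamma_J=\pm\Gamma_{J'}$, then $\Gamma_J^{-1}\Gamma_I=\pm\Gamma_{J'}^{-1}$ with the same sign. Hence $\pi$ commutes with the $\Gamma_I$.

For $z\in V_{p+j}$ we have $\omega\Gamma_J^{-1}z\in V_{p+j+3-|J|}$. So only terms with $|J|\le j$ and $|J|\equiv j$ survive, and $\pi$ preserves the filtrations. In particular $\pi(a)=1$. Thus $\pi\iota={\rm id}$, and $\Lambda$ is a direct summand.

(c) Let $X,Y$ be $n\times n$ matrices acting on row vectors.

For $\N=4$ take $S=S_+^{\,n}\oplus S_-^{\,n}$, and let $V_0$ be the graph of
\[
T(x)=\sum_l e_l\,x\,T_l,\qquad (T_1,T_2,T_3,T_4)=({\bf 1},\ e_2{\bf 1},\ e_3{\bf 1},\ X+e_2Y),\qquad x\in\Hq^n .
\]
A homomorphism is a pair of quaternionic matrices $g_\pm$ with $T(x)g_-=T'(xg_+)$. The sixteen maps $x\mapsto e_lxe_{l'}$ form a basis of ${\rm End}_\R\Hq$. So this condition means $T_lg_-=g_+T'_l$ for each $l$. The equation for $l=1$ gives $g_+=g_-=g$. Those for $l=2,3$ make $g$ real. The last one gives $Xg=gX'$ and $Yg=gY'$.

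For $\N\ge5$ let $\Sigma$ be the even part of an irreducible supermodule. Let $\K\in\{\R,\C,\Hq\}$ be the endomorphism algebra of that supermodule, acting on the right. Choose $0\neq w_1\in\Sigma$ and a $\K$-complement $\Sigma'$ of $w_1\K$. Since $\dim_\R\Sigma\ge8$, there are $\R$-independent vectors $w_2,w_3,w_4\in\Sigma'$. In $S^0=\Sigma\otimes\R^n$ take
\[
V_0=(w_1\otimes\R^n)\oplus\{w_2\otimes v+w_3\otimes vX+w_4\otimes vY:\ v\in\R^n\}.
\]
A homomorphism is a matrix $g$ over $\K$. It respects the splitting $\Sigma=w_1\K\oplus\Sigma'$, and hence the two summands of $V_0$. The first summand forces $g$ to be real. The second then gives $Xg=gX'$ and $Yg=gY'$. Conversely, any such real $g$ is a homomorphism.
\end{proof}

A generic pair of $n\times n$ matrices is indecomposable and has $n^2+1$ moduli. Rotations of the supercharges remove at most $\N(\N-1)/2$ of them. For $\N\geq4$ the number of moduli is therefore unbounded under equivalence as well. Part (b) also shows that a $(1,3,3,1)$ summand is the only obstruction to oxidizing an $\N=3$ supermultiplet to $\N=4$.

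\section{The associated $\sigma$-models}

Consider $M(r,s;t)$. Its fields are $x_a$ ($a\in A$), $\psi_\alpha$ ($\alpha\in S^1$) and $g_b$ ($b\in S^0$). They depend linearly on their labels, and $g_a=\dot x_a$ for $a\in A$. The remaining $8-k$ components of $g$ are the auxiliary fields. The transformations are
\begin{equation}\label{susy}
Q_Ix_a=\psi_{\Gamma_Ia},\qquad Q_I\psi_\alpha=g_{\Gamma_I\alpha},\qquad Q_Ig_b=\dot\psi_{\Gamma_Ib}.
\end{equation}
Using the scalar product we regard $g=(g_+,g_-)$ and $\psi=(\psi_+,\psi_-)$ as vectors in $S^0$ and $S^1$. The space $A$ is the cotangent space of the target.

A $\sigma$-model is a Lagrangian of mass-dimension $2$, with coefficients smooth in $x$, that is invariant under (\ref{susy}) up to a total derivative.

\subsection{The target metric}

After integrations by parts, any such Lagrangian reads
\[
{\cal L}=G_x(g,g)+K_x(\dot\psi,\psi)+(g\psi\psi\ {\rm terms})+(\psi^4\ {\rm terms}),
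\]
with $G$ and $K$ symmetric. We use the standard hermiticity argument \cite{cp}. Up to a total derivative, the terms of type $\dot g\psi$ in $Q_I{\cal L}$ are
\[
-2G(\dot g,\Gamma_I\psi)+2K(\Gamma_I\dot g,\psi).
\]
They must vanish, so $G(u,u')=K(\Gamma_Iu,\Gamma_Iu')$ for each $I$. It follows that $G$ is invariant under all $\Gamma_I\Gamma_J$. These generate a group containing $\chi$ and acting on each summand of $S^0$ by left multiplication by the quaternionic units. Hence
\begin{equation}\label{kin}
{\cal L}=f(x)\big(|g_+|^2+\ip{\dot\psi_+}{\psi_+}\big)+h(x)\big(|g_-|^2+\ip{\dot\psi_-}{\psi_-}\big)+\dots
\end{equation}
for two functions $f,h$. For root supermultiplets, such kinetic terms are familiar from \cite{fis}.

The model is \emph{positive} if $f,h>0$. Positive models always exist, since the free Lagrangian varies into a total derivative:
\[
Q_I\big(|g|^2+\ip{\dot\psi}{\psi}\big)=\partial_t\ip{g}{\Gamma_I\psi}.
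\]

Eliminating the auxiliary fields minimizes $G$ at fixed $\dot x$. The inverse of the resulting metric $\gamma$ is the restriction of $G^{-1}$ to $A$:
\begin{equation}
\gamma^{-1}=f^{-1}P_++h^{-1}P_- .
\end{equation}
Let $x_i,y_j,z_l$ be the coordinates attached to the three groups of vectors in (\ref{normal}). Then
\begin{equation}\label{metric}
ds^2=f\sum_{i=1}^rdx_i^2+h\sum_{j=1}^sdy_j^2+\sum_{l=1}^m\frac{fh}{h+t_l^2f}\,dz_l^2 .
\end{equation}

\subsection{Manifestly invariant actions}

Construction I of \cite{gkt} takes ${\cal L}=-Q_1Q_2Q_3Q_4F(x)$ with an unconstrained prepotential $F$. Write $\Gamma_{IJ}=\Gamma_I\Gamma_J$, and let $F^a$, $F^{ab}$ be the derivatives of $F$ in a basis of $A$. The bosonic part of $Q_1Q_2Q_3Q_4F$ is
\[
F^a\dot g_{\chi a}+F^{ab}\big(g_{\Gamma_{12}a}\,g_{\Gamma_{34}b}-g_{\Gamma_{13}a}\,g_{\Gamma_{24}b}+g_{\Gamma_{14}a}\,g_{\Gamma_{23}b}\big).
\]
Put $J_l=\Gamma_1\Gamma_l$, so that $J_1=1$. The Clifford relations give
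\begin{equation}\label{dual}
\Gamma_{34}=-J_2\chi,\qquad\Gamma_{24}=J_3\chi,\qquad\Gamma_{23}=-J_4\chi .
\end{equation}
After integrating the first term by parts, the bosonic part of ${\cal L}$ becomes
\[
\sum_{l=1}^4F^{ab}g_{J_la}\,g_{J_l\chi b}=F^{ab}\big(\ip{a_+}{b_+}|g_+|^2-\ip{a_-}{b_-}|g_-|^2\big).
\]
Here the mixed terms drop out because they are antisymmetric in $a,b$. We also used that the four vectors $J_l^Tg_\pm$ are orthogonal and have norm $|g_\pm|$. Therefore
\begin{equation}\label{fh}
f=\Delta_+F,\qquad h=-\Delta_-F,
\end{equation}
where
\[
\Delta_+=\sum_i\partial_{x_i}^2+\sum_l\partial_{z_l}^2,\qquad
\Delta_-=\sum_j\partial_{y_j}^2+\sum_lt_l^2\,\partial_{z_l}^2 .
\]

If $\Delta_+$ and $\Delta_-$ are not proportional, some quadratic $F_0$ gives $f=h=1$. Adding to $F_0$ any function with small second derivatives gives a positive model.

They are proportional exactly when $r=s=0$ and all slopes have the same value $t$. Then $h=-t^2f$, and no prepotential gives a positive model. By the table, this happens only for
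\[
(1,8,7)_{red},\quad(2,8,6)_A,\quad(3,8,5)_A,\quad(4,8,4)_A,\quad(4,8,4)_B .
\]
These are the five supermultiplets for which \cite{gkt} found first-order Lagrangians and introduced a constrained prepotential. The failure is confined to these five points: it disappears as soon as two slopes differ.

\subsection{Recovering the moduli from the dynamics}

Call two positive models \emph{equivalent on shell} if, after the auxiliary fields are eliminated, a local change of variables $x\to\phi(x)$, $\psi\to\Lambda(x)\psi$ identifies their actions and, up to an $O(4)$ rotation, their supersymmetry transformations. The change of variables may be nonlinear.

\begin{theorem}\label{dyn}
Consider positive $\sigma$-models on two supermultiplets of type (ii) in Theorem \ref{main}.
\begin{itemize}
\item[(a)] If the models are equivalent on shell, then the supermultiplets are equivalent.
\item[(b)] Suppose that $f/h$ is not constant and that the off-shell actions are related by a homogeneous linear field redefinition, with no condition on the supercharges. Then the two supermultiplets have the same $(r,s;t)$, up to the identifications of Theorem \ref{main}.
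\end{itemize}
\end{theorem}

\begin{proof}
(a) The targets have the same dimension $k$. For $k=1$ there is only one supermultiplet, so let $k\geq2$.

Eliminating the auxiliary fields changes neither $K$ nor $Q_Ix_a$. Both transform as tensors under the allowed changes of variables. Hence
\[
B_{IJ}(a,b)=K_x^{-1}(\Gamma_Ia,\Gamma_Jb)=\ip{a}{\Gamma_I\Gamma_Jb}_x,\qquad a,b\in A,
\]
is a tensor on the target defined by the on-shell theory. Here
\[
\ip{a}{b}_x=f^{-1}\ip{a_+}{b_+}+h^{-1}\ip{a_-}{b_-}.
\]
We show that $B$ at a single point determines the supermultiplet.

First, $B_{11}=\gamma^{-1}=p_++p_-$, where $p_+=P_+/f$ and $p_-=P_-/h$. Next, split $B_{[IJ]}$ into its self-dual and anti-self-dual parts in $I,J$:
\[
\omega_2^\pm=\tfrac12(B_{12}\mp B_{34}),\qquad\omega_3^\pm=\tfrac12(B_{13}\pm B_{24}),\qquad\omega_4^\pm=\tfrac12(B_{14}\mp B_{23}).
\]
By (\ref{dual}), $\omega_l^\pm(a,b)=\ip{a_\pm}{J_lb_\pm}_x$. The group $SO(4)$ rotates each triple, and a reflection exchanges the two triples. So the pair of functions
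\[
D_\pm(a,b)=\sum_{l=2}^4\omega_l^\pm(a,b)^2=p_\pm(a)p_\pm(b)-p_\pm(a,b)^2
\]
is an invariant, up to exchange. For $a,b$ orthonormal with respect to $\gamma^{-1}$,
\[
D_+(a,b)-D_-(a,b)=p_+(a)+p_+(b)-1 .
\]
If $k\geq3$, applying this to the three pairs in an orthonormal triple determines $p_+$. If $k=2$, it gives the trace of $p_+$, while $D_+$ gives its determinant.

In both cases we obtain the eigenvalues of $p_+$ relative to $\gamma^{-1}$. They are $1$ with multiplicity $r$, $0$ with multiplicity $s$, and
\[
c_l=\frac{h}{h+t_l^2f}\in(0,1),\qquad l=1,\dots,m .
\]
Since $(1-c_l)/c_l=t_l^2f/h$, the slopes are determined up to a common factor.

Finally let $m=4$. The forms $\omega_2^\pm\wedge\omega_2^\pm$ are unchanged when the triples are rotated. Up to positive factors and a common sign, they are the pull-backs of the volume form of $\Hq$ by the two projections $a\mapsto a_\pm$. The sign of their ratio is $\epsilon$.

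(b) The redefinition acts on the fields $g_b$ by an invertible linear map of $S^0$ that takes one subspace $A$ to the other. It identifies the forms $G_x$ of the two models, because a nonzero $G_x(g,g)$ is never a total derivative.

Since $f/h$ is not constant, the $G_x$ span the pencil generated by $|g_+|^2$ and $|g_-|^2$. The degenerate members of this pencil are the multiples of these two forms. The linear map therefore preserves or exchanges the two summands of $S^0$ and is conformal on each. By subsection {\bf 2.2}, it preserves $(r,s;t)$ up to the stated identifications.
\end{proof}

Some hypothesis of this kind is necessary. The free Lagrangian is the same for all supermultiplets with a given $k$, and only its supercharges distinguish them.

\section{Conclusions}

We have classified the $\N=4$ supermultiplets with $8+8$ fields. In lengths $4$ and $5$, graphs already give every indecomposable supermultiplet up to a rotation of the supercharges. In length $3$, they give eleven points among $21$ non-chiral families and miss the three chiral supermultiplets. The continuous parameters enter the target metric (\ref{metric}), and no change of on-shell variables removes them from a positive $\N=4$ model.

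For an arbitrary number of fields, Theorem \ref{tri} places the boundary between tame and wild at $\N=4$. Chiral $\N=4$ supermultiplets can still be listed in every size. Wildness arises only when the two chiralities are mixed.

Our results concern finite linear supermultiplets with definite mass-dimensions and no central charges. They do not cover nonlinear indecomposable supermultiplets, such as those of \cite{is}. We also do not claim that (\ref{fh}) exhausts the invariant actions. Formula (\ref{metric}) and Theorem \ref{dyn} hold for every positive action and do not depend on such a claim. We leave open whether, for a generic prepotential, the metric (\ref{metric}) alone determines the slopes.

\section*{Appendix A: definitions and conventions}

\emph{Supermultiplets.} We consider finitely many real fields with mass-dimensions in $\frac12\mathbb{Z}$, whose statistics alternates with the dimension. The $Q_I$ act linearly, by differential operators with constant coefficients, and have dimension $\frac12$. The linear combinations of fields and their derivatives form a graded free $\R[H]$-module $M=\bigoplus M_p$, where $M_p$ has dimension $p/2$. The field content is the list of the numbers $n_p$, and the length is the size of that list.

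\emph{Field redefinitions.} A homomorphism is a degree-preserving linear map that commutes with the $Q_I$. An isomorphism is therefore a homogeneous local linear redefinition with a local inverse. As in \cite{dhil}, it may add to a field the time derivative of a field of lower dimension.

\emph{The correspondence of \cite{filt}.} The map $H:M_p\to M_{p+2}$ is injective, and it is bijective for large $p$. Identify these spaces through $H$. We obtain two spaces $S^0$, $S^1$ containing the images $V_p$ of the $M_p$, and the $Q_I$ induce operators with $\{\Gamma_I,\Gamma_J\}=2\delta_{IJ}$ that satisfy (\ref{filt}).

Conversely, given such data, set $M=\bigoplus V_p$ and $Q_I=\Gamma_I$, and let $H$ be the inclusion $V_p\subset V_{p+2}$, which follows from $\Gamma_1^2=1$. Homomorphisms correspond to even maps that commute with the $\Gamma_I$ and preserve the $V_p$.

\emph{Decompositions and graphs.} A supermultiplet is indecomposable if it is not isomorphic to a direct sum of two nonzero ones. By the Krull--Schmidt theorem, its indecomposable summands are unique up to isomorphism. A graph is a homogeneous basis of $S$ that the $\Gamma_I$ permute up to sign, and such that each $V_p$ is spanned by basis vectors. A supermultiplet has a graph presentation if it is equivalent to one with such a basis.

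\section*{Appendix B: the entangled example of \cite{gikt}}

The supermultiplet $(3,8,5)_\theta$ of \cite{gikt} interpolates between a direct sum at $\theta=0$ and $(3,8,5)_B$ at $\theta=\pi/2$. In Theorem \ref{main} the family containing $(3,8,5)_B$ has $m=1$ and no modulus. The two statements are reconciled by a field redefinition.

We use the notation of Section 4 of \cite{gikt} and put $C=\cos\theta$, $S=\sin\theta\ne0$. Keep the unbarred fields and define
\[
\bar\upsilon_0'=S\bar\upsilon_0-C\upsilon_0,\qquad
\bar\lambda_a'=S\bar\lambda_a+C\lambda_a,
\]
\[
\bar g_1'=S\bar g_1-C\dot\upsilon_1,\qquad
\bar g_{2,3}'=S\bar g_{2,3}-Cg_{2,3}.
\]
In that table $Q_1,Q_2,Q_3$ act with opposite signs on barred and unbarred fields, so the primed fields transform under them like the barred ones. The fourth supercharge $Q'$ acts by
\[
Q'\upsilon_0=\bar\lambda_0',\qquad Q'\lambda_0=-\dot{\bar\upsilon}{}_0',\qquad Q'\bar\upsilon_0'=-\lambda_0,\qquad Q'\bar\lambda_0'=\dot\upsilon_0,
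\]
and in the same way on the other three quartets of fields. This is the table for $\theta=\pi/2$.

Thus $(3,8,5)_\theta$ is isomorphic to $(3,8,5)_B$ once an auxiliary field may mix with a velocity. The supermultiplets in (i), and those in (ii) with $r\neq s$ or unequal slopes, have no graph even when such mixing is allowed.

\end{document}
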